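\documentclass[reqno,11pt,a4paper]{amsart}
\usepackage{amssymb,mathrsfs,hyperref}
\allowdisplaybreaks[4]
\let\mathcal\mathscr
\let\phi=\varphi
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\supp}{supp}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Pol}{\mathcal{P}}
\newcommand{\R}{\mathbb{R}}
\newtheorem*{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem{step}{Step}

\begin{document}

\title[Conservation laws of the Veronese web equation]{All conservation laws of the Veronese web equation in its spectral coverings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find all conservation laws of the Veronese web equation in the coverings obtained by expanding its Lax pair at finitely many real points, each to a finite or infinite order. Such a covering is given by a divisor $\Delta$ on the projective line. Its conservation laws form two families. The first depends on $n$ functions of one variable for each point of finite multiplicity $n$. The second comes from the Godbillon--Vey form and is parametrized by the rational $1$-forms with poles bounded by $2\Delta$. In the positive and negative coverings it gives explicit infinite series of nontrivial laws, which the master-symmetry generates from two local ones. The classification also holds for the four other linearly degenerate Lax-integrable 3D equations.
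\end{abstract}

\keywords{Veronese web equation, differential coverings, nonlocal conservation laws, cosymmetries, Godbillon--Vey form, master symmetries}
\subjclass[2020]{35B06, 37K10}
\maketitle
\tableofcontents

\section*{Introduction}

The subject of this paper is the Veronese web equation (VWE)
\begin{equation}\label{vwe}
u_yu_{tx}+\lambda u_xu_{ty}-(\lambda+1)u_tu_{xy}=0,\qquad\lambda\neq0,-1.
\end{equation}
It is the generic one among five linearly degenerate 3D equations whose Lax pairs contain a non-removable parameter~\cite{FM,BKMV18}. Its solutions describe Veronese webs~\cite{Zakh} and hyper-CR Einstein--Weyl structures~\cite{DK}.

Krasil'shchik, Morozov and Voj\v{c}\'ak~\cite{KMV} expanded the Lax pair at two values of the parameter and obtained two towers of coverings $\E_i^\pm$ with limits $\E^\pm$. They constructed two-component conservation laws on every floor, nonlocal symmetries on $\E^\pm$, and a master-symmetry on the Whitney product. Each of their conservation laws becomes trivial on the next floor, so none survives on $\E^\pm$.

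Other conservation laws are known as well. Local first-order laws were described in~\cite{BFT}. The local cosymmetries of order at most three were computed in~\cite{BKMV14}, see also~\cite{K26}: there are four families with an arbitrary function and seven cosymmetries of order three. Three-component nonlocal laws were obtained from local ones by B\"acklund transformations in~\cite{LM}. Infinite series were constructed for the Mikhalev--Pavlov equation in~\cite{MP} and for the ABC-equation with $A+B+C\ne0$ in~\cite{KSM}. These works construct laws or work up to a fixed order. We know of no published classification for the coverings of the VWE.

We give such a classification, with no restriction on the order, for $\E_i^\pm$, $\E^\pm$, their Whitney products, and all similar coverings with more expansion points. Section~\ref{s1} defines the coverings. In Section~\ref{s2} we construct two families of conservation laws and state that there are no others. Sections~\ref{s3}--\ref{s5} contain the proof. Section~\ref{s6} gives explicit series on $\E^\pm$, describes the action of the master-symmetry on them, and treats the other four equations.

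We use the language of coverings~\cite{KV} and the variational bicomplex~\cite{Vin}. Lowering the order by means of symbols is a standard method, cf.~\cite{Vin,BG}. The linear covering of Section~\ref{s3} is, up to normalization, the one used for the recursion operator in~\cite[Section~3]{KMV}, following~\cite{Ser}. The $3$-form of Section~\ref{s2} is that of Godbillon and Vey~\cite{GV}.

\section{The Veronese web equation and its spectral coverings}\label{s1}

All functions are smooth and depend on finitely many coordinates. We write $d$ for the horizontal differential, which does not act on spectral parameters, $\Lambda^q$ for the horizontal $q$-forms, and $H^q$ for the horizontal cohomology. The space of conservation laws is $H^2$. The sign $\sim$ means equality modulo $d$-exact forms.

\subsection{The coverings}

The Lax pair of~\eqref{vwe} can be written as $dw\wedge\alpha=0$, where
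\[
\alpha=\lambda(\mu+1)u_x\,dx+\mu(\mu+1)u_y\,dy+\mu(\lambda+1)u_t\,dt.
\]
The form $\alpha\wedge d\alpha$ is $\mu(\mu+1)(\lambda-\mu)\,dx\wedge dy\wedge dt$ times the left-hand side of~\eqref{vwe}. Let $\E$ be the infinite prolongation of~\eqref{vwe} over the domain $u_xu_yu_t\ne0$. There the coefficients of $\alpha$ with respect to $\mu$ form a coframe. At $\mu=0,\infty,-1,\lambda$ the form $\alpha$ is proportional to $dx,dy,dt,du$, respectively. Let $\Delta_0$ be the sum of these four points.

Consider a divisor $\Delta=\sum n_p\,p\geq\Delta_0$ on $\R P^1$ with finite support, where $n_p=\infty$ is allowed. To each $p\in\supp\Delta$ attach a power series $w_p$ in a local parameter at $p$, truncated to its first $n_p$ terms, and impose $dw_p\wedge\alpha=0$ to the same order. At the points of $\Delta_0$ the constant terms are $x,y,t,u$. At the other points we require the constant term to have nonzero differential. We fix a connected component of the resulting equation and call it the \emph{spectral covering} $\E_\Delta$. In the notation of~\cite{KMV},
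\[
w_0=x+\sum q_i\mu^i,\qquad w_\infty=y+\sum r_i\mu^{-i}.
\]
Thus $\E_i^+$ has $n_0=i+1$, $\E_i^-$ has $n_\infty=i+1$, and their other multiplicities are those of $\Delta_0$. For $\E^\pm$ take $i=\infty$.

\subsection{Frames and internal coordinates}

Let $\Delta$ be finite, of degree $N=m+4$. A M\"obius transformation gives a parameter $z$ in which all points of $\Delta$ are finite. After multiplying by a function of $z$ we have $\alpha=\alpha_0+z\alpha_1+z^2\alpha_2$. Let $e_0,e_1,e_2$ be the dual frame of total derivatives, and put
\[
V_1=e_1-ze_0,\qquad V_2=e_2-ze_1,\qquad L=V_2-zV_1.
\]
On these fields $\alpha(\zeta)$ takes the values $\zeta-z$, $\zeta(\zeta-z)$, $(\zeta-z)^2$. So $V_1,V_2$ span $\ker\alpha$, and $L$ spans $\ker\alpha\cap\ker\alpha'$, where $\alpha'=\partial_z\alpha$. We write $\equiv$ for equality of $1$-forms modulo $\alpha(z)$.

Set $\pi=\prod(z-p)^{n_p}$, $\A=\R[z]/(\pi)$ and $R=\R[z,1/\pi]$. Let $\Pol_j$ be the space of polynomials of degree $\le j$. The degree of a rational function is the order of its pole at infinity. The series $w_p$ are the components of one $\A$-valued function $w$, and
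\begin{equation}\label{cov}
dw=f\alpha\pmod\pi,\qquad f=e_0(w)\text{ is invertible}.
\end{equation}
Since $N\geq4$, only constants $g\in\A$ satisfy $g\Pol_2\subset\Pol_2$. Hence~\eqref{cov} determines a quadratic $\alpha$ from $w$ up to a factor independent of $z$.

For each new coefficient of $w_p$, Equation~\eqref{cov} prescribes its derivatives along $V_1(p)$ and $V_2(p)$. These conditions are compatible because $[V_1,V_2]$ is a combination of $V_1$ and $V_2$. So the internal coordinates are those of $\E$ together with the derivatives $e_0^k$, $k\ge0$, of the new coefficients. Let $\F$ be the algebra of functions on $\E_\Delta$, let $\F_k$ consist of the functions of the $k$-jet of $w$, and put $\F_R=\F\otimes R$. We shall use three facts.
\begin{enumerate}
\item[(a)] Besides $x,y,t$, there are $m+2k+1$ internal coordinates of order $k\geq0$. The manifolds of $k$-jets are contractible. For $k\geq2$ they are affine bundles over the manifolds of $(k-1)$-jets.
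\item[(b)] For $k\geq1$, the total derivatives of a function in $\F_k$ are affine in the coordinates of order $k+1$.
\item[(c)] Over a fixed $0$-jet, the values of $f$ span $\A$. Indeed, the tangent plane $f\Pol_2$ determines $f$ up to a scalar, and there are $N-1$ coordinates of order one. So $f$ fills an open set modulo scalars.
\end{enumerate}

If $T$ is a horizontal field with $\alpha(T)=1$, then $\eta=-i_Td\alpha$ satisfies
\begin{equation}\label{eta}
d\alpha=\eta\wedge\alpha,\qquad\alpha\wedge d\eta=0,\qquad d\alpha'\wedge\alpha=\eta\wedge\alpha'\wedge\alpha .
\end{equation}
The first identity determines $\eta$ modulo $\alpha$. We use two choices of $T$:
\[
T^0=e_0,\qquad T^\infty=(e_2-2p_0e_1+p_0^2e_0)/(z-p_0)^2,\quad p_0\in\supp\Delta .
\]
For $T^0$ the form $\eta$ is polynomial in $z$. For $T^\infty$ it has degree $\le0$ and no pole except $p_0$. Therefore $\eta(V_1)$ and $\eta(V_2)$ are polynomials of degree $\le1$.

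\section{Conservation laws}\label{s2}

We keep $\Delta$ finite. Let $\hat\E$ be the covering with the same support and all multiplicities infinite. A hat marks the untruncated series on $\hat\E$. Every computation on $\hat\E$ below takes place on $\E_{j\Delta}$ for some finite $j$.

\subsection{The first family}

Let $p\in\supp\Delta$, $n=n_p$, and let $Q(w,z)=\sum_{i<n}Q_i(w)(z-p)^i$ with $Q_i\in C^\infty(\R)$. Regard $w_p$ as a polynomial of degree $<n$, put $f_p=e_0(w_p)$, and expand $Q(w_p,z)$ by Taylor's formula. Define
\[
\omega_{p,Q}=\res_p\big((z-p)^{-2n}Q(w_p,z)f_p\,dw_p\wedge\alpha\big).
\]
If $\hat w_p=w_p+(z-p)^nv$, then $dw_p\wedge\alpha=-(z-p)^n\,dv\wedge\alpha$. Hence on $\hat\E$
\begin{equation}\label{prim}
\omega_{p,Q}=-d\,\res_p\big((z-p)^{-n}\,v\,Q(\hat w_p,z)\,d\hat w_p\big).
\end{equation}
So $\omega_{p,Q}$ is closed, and it becomes exact as soon as $n_p$ is doubled.

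\subsection{The second family}

Let $K(2\Delta)$ be the space of real rational $1$-forms with poles of order at most $2n_p$ at each $p\in\supp\Delta$ and no other poles. Its elements are $\varpi=P(z)\,dz/\pi^2$ with $P\in\Pol_{2N-2}$. Take $T=T^\infty$. Let $\ell_p$ be $\log|f_p|$ truncated to its first $n_p$ terms, and put
\[
g_p=\eta(e_0)+e_0(\ell_p),\qquad
\Phi_p=d\ell_p\wedge\eta-g_p(\eta+d\ell_p)\wedge\alpha,\qquad
\omega_\varpi=\sum_p\res_p(\varpi\,\Phi_p).
\]

\begin{proposition}\label{p1}
The form $\omega_\varpi$ is closed, and its class is preserved when the multiplicities are increased. On $\hat\E$ one has
\begin{equation}\label{hat}
\omega_\varpi\sim\sum_p\res_p(\varpi\,\hat\Phi_p),\qquad\hat\Phi_p=d\hat\ell_p\wedge\eta .
\end{equation}
The class of the right-hand side does not change if $\alpha$ is rescaled by a nonvanishing function in $\F$ or by a function of $z$, and $\eta$ is any rational solution of $d\alpha=\eta\wedge\alpha$ that is regular outside $\supp\Delta$.
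\end{proposition}

\begin{proof}
The form $\hat f_p\alpha$ is closed, so $\eta+d\hat\ell_p=\hat g_p\alpha$ and $d\hat\ell_p\wedge\alpha=-d\alpha$. By~\eqref{eta},
\[
d\hat\Phi_p=-d\hat\ell_p\wedge d\eta=\eta\wedge d\eta .
\]
This is the Godbillon--Vey form. It does not depend on $p$ and is regular outside $\supp\Delta$. By the residue theorem, the right-hand side of~\eqref{hat} is closed.

Put $\epsilon=\ell_p-\hat\ell_p$, which vanishes to order $n_p$. Then
\[
\Phi_p-\hat\Phi_p=-d\epsilon\wedge d\hat\ell_p-e_0(\epsilon)\,d\epsilon\wedge\alpha .
\]
The first term is exact and the second vanishes to order $2n_p$. This proves~\eqref{hat}, and so $\omega_\varpi$ is closed. Let $\tilde\ell_p$ be the truncations for larger multiplicities. The same identity shows that the two versions of $\omega_\varpi$ differ by $\sum\res_p\big(\varpi\,d(\ell_p-\tilde\ell_p)\wedge d\tilde\ell_p\big)$, which is exact on the larger covering.

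Finally, replace $d\hat\ell_p$ by $d\hat\ell_p-dk$ and $\eta$ by $\eta+dk+h\alpha$, where $k\in\F$. Then $\hat\Phi_p$ changes by an exact form and by $-h\,d\alpha-dk\wedge(\eta+h\alpha)$. The latter is independent of $p$ and regular outside $\supp\Delta$, so its residues cancel.
\end{proof}

\subsection{The classification}

By Proposition~\ref{p1}, the class of $\omega_\varpi$ is defined for infinite $\Delta$ too. In that case $K(2\Delta)$ allows poles of any order at the points of infinite multiplicity. Let $\C$ be the module of Cartan $1$-forms and $d_v$ the Cartan differential. The group $H^2(\Lambda\otimes\C)$ is the term $E_1^{1,2}$ of the $\C$-spectral sequence, that is, the space of cosymmetries modulo trivial ones.

\begin{theorem}
For every divisor $\Delta\geq\Delta_0$, finite or not, $H^0(\E_\Delta)=\R$ and $H^1(\E_\Delta)=0$. The map $(\varpi,(Q_p))\mapsto\omega_\varpi+\sum_p\omega_{p,Q_p}$ is an isomorphism
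\[
K(2\Delta)\oplus\bigoplus_{n_p<\infty}C^\infty(\R)^{n_p}\;\longrightarrow\;H^2(\E_\Delta).
\]
Moreover, $d_v\colon H^2(\E_\Delta)\to H^2(\Lambda\otimes\C)$ is bijective: every cosymmetry comes from a unique conservation law.
\end{theorem}

In particular, every conservation law has a representative of order at most two in $w$. Until the last step of the proof, $\Delta$ is finite.

\section{The linearized equation}\label{s3}

Let $\zeta$ be a second spectral parameter and consider the linear covering
\[
ds\wedge\alpha(\zeta)=s\,d\alpha(\zeta).
\]
It says that $\alpha(\zeta)/s$ is closed, and it is compatible because $\alpha\wedge d\alpha=0$. Its nonlocal variables are $s_k=T^k(s)$. We have $ds=s_1\alpha+s\eta$, and the Lie derivative $\mathrm L_T$ satisfies $\mathrm L_T\alpha=-\eta$. Hence, with all forms taken at $\zeta$,
\begin{equation}\label{ds}
ds_k=s_{k+1}\alpha+(1-k)s_k\eta+\sum_{i<k}c_{ki}\,s_i\,\mathrm L_T^{k-i}\eta,\qquad c_{ki}\in\mathbb Z .
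\end{equation}

Let $\W=\bigoplus_k\F_R\,s_k$, with $R$ written in the variable $\zeta$, and let $\W_k$ be the span of $s_0,\dots,s_k$. This filtration and the leading coefficients do not depend on $T$. Put
\[
\W^0=\bigoplus_k\F[\zeta]\,(T^0)^ks,\qquad
\W^\infty=\Big\{\sum_k g_k\,(T^\infty)^ks:\ \deg g_k\le m+2k\Big\}.
\]
Both are stable under total derivatives by~\eqref{ds}, since $T^\infty$ has degree $-2$. Induction on the order gives $\W=\W^0+\W^\infty$.

Write $\pi=\pi_3\pi_*$, where the cubic factor $\pi_3$ corresponds to $x,y,t$, and set
\[
\phi=\frac{\pi_*(\zeta)\,\pi_3(z)}{\zeta-z}\,s .
\]
Let $\C_k\subset\C$ be spanned by $d_v\F_k$.

\begin{proposition}\label{p2}
The rule $d_vw\mapsto f\phi \pmod{\pi(z)}$ defines an isomorphism $\C\to\W^0\cap\W^\infty$ that commutes with total derivatives. It identifies $\C_k$ with $\C\cap\W_k$. The coefficient of $s_k$ identifies $\C_k/\C_{k-1}$ with $\F\otimes\Pol_{m+2k}$.
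\end{proposition}

\begin{proof}
The $2$-form
\begin{equation}\label{Gamma}
\Gamma=d\phi\wedge\alpha-\phi\,d\alpha=\pi_*(\zeta)\pi_3(z)\,\frac{ds\wedge\alpha(z)-s\,d\alpha(z)}{\zeta-z}
\end{equation}
is a polynomial in $z$ of degree $\le4$, and $\Gamma\wedge\alpha=0$. So $\Gamma=\gamma\wedge\alpha$ with $\gamma$ polynomial. If $\deg\gamma>2$, the leading coefficient of $\gamma$ is a multiple of $\alpha_2$. Subtracting multiples of $\alpha$, we may assume that $\gamma$ is quadratic.

The variation $(f\phi,\gamma)$ of $(w,\alpha)$ preserves both $dw\wedge\alpha=0\pmod\pi$ and $\alpha\wedge d\alpha=0$. For the first equation,
\[
d(f\phi)\wedge\alpha+dw\wedge\gamma=f(\Gamma-\gamma\wedge\alpha)=0\pmod\pi .
\]
For the second, $\gamma\wedge d\alpha=d\phi\wedge d\alpha$ and $d\gamma\wedge\alpha-\gamma\wedge d\alpha=d\Gamma=-2\,d\phi\wedge d\alpha$, so $\gamma\wedge d\alpha+\alpha\wedge d\gamma=0$. Also $f\phi$ is divisible by $\pi_3$, so $x,y,t$ are not varied. Thus $f\phi$ solves the linearization of $\E_\Delta$, and we get a map $\C\to\W$ commuting with total derivatives.

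Modulo $\pi(z)$ we have $\phi=s\,\pi_3(z)\big(\pi_*(\zeta)-\pi_*(z)\big)/(\zeta-z)$. The coefficients of the last quotient with respect to $z$ are polynomials in $\zeta$ of degrees $0,\dots,m$. So $\C_0$ is mapped onto $(\F\otimes\Pol_m)s$. It follows that the image of $\C$ lies in $\W^0\cap\W^\infty$. By~\eqref{ds}, the leading coefficient maps $\C_k/\C_{k-1}$ onto $\F\otimes\Pol_{m+2k}$. By (a) the ranks agree, so this map is bijective. Induction on $k$ gives the remaining claims.
\end{proof}

Denote by $\delta g\in\W$ the image of $d_vg$. We apply $\delta$ to the coefficients of forms in the basis $dx,dy,dt$, so that it commutes with $d$. For $g\in\F_k$ let $\sigma_k(g)\in\F\otimes\Pol_{m+2k}$ be the coefficient of $s_k$ in $\delta g$. If $g_i$ are the coordinates of order $k\geq1$, then
\[
\sigma_k=\sum_i\sigma_k(g_i)\,\frac{\partial}{\partial g_i},\qquad\sigma_{k+1}(dg)=\alpha(\zeta)\,\sigma_k(g).
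\]
The $\sigma_k(g_i)$ form a basis of $\Pol_{m+2k}$ at every point. Hence $\sigma_k(g)=0$ if and only if $g\in\F_{k-1}$. The symbols of the derivatives of $w$ have coefficients in $\F_1$. So for $k\ge2$ the $\sigma_k(g_i)$ have order $<k$, and the operators $\sigma_k$ taken at different values of $\zeta$ commute.

We need the symbol of $\eta$. Since $\delta\alpha\wedge\alpha=\Gamma$, Equation~\eqref{Gamma} gives
\[
(\zeta-z)\,\sigma_1(\alpha(z))=\pi_*(\zeta)\pi_3(z)\alpha(\zeta)-\chi(z,\zeta)\alpha(z)
\]
with a polynomial $\chi$. Setting $\zeta=z$ shows that $\chi(z,z)=\pi(z)$. From $\sigma_2(d\alpha)=\alpha(\zeta)\wedge\sigma_1(\alpha)$ we obtain
\begin{equation}\label{chi}
\sigma_2(\eta)\equiv-\frac{\chi\,\alpha(\zeta)}{\zeta-z},\qquad
\sigma_2(\eta(V_1))=-\chi,\qquad\sigma_2(\eta(V_2))=-\zeta\chi .
\end{equation}

\begin{proposition}\label{p3}
One has $H^0(\Lambda\otimes\C^{\otimes j})=0$ for all $j\geq1$, and $H^1(\Lambda\otimes\C^{\otimes2})=0$.
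\end{proposition}

\begin{proof}
It suffices to prove this for the associated graded complexes. The graded module of $\C$ is $\F\otimes M$, where $M\subset\R[\tau,\zeta]$ is spanned by the monomials $\tau^k\zeta^i$ with $i\le m+2k$. On $\F\otimes M^{\otimes j}$ the differential is exterior multiplication by $\beta=\sum_{i=1}^j\tau_i\alpha(\zeta_i)$. It is injective on $0$-forms.

Let $j=2$ and $\beta\wedge\theta=0$. The components $\tau_1+\tau_2$ and $\tau_1\zeta_1+\tau_2\zeta_2$ of $\beta$ are coprime, so $\theta=g\beta$ with a polynomial $g$. For $i=1,2$, the maximum of $\deg_{\zeta_i}-2\deg_{\tau_i}$ over the monomials of a polynomial is additive in products. It equals zero for the third component $\tau_1\zeta_1^2+\tau_2\zeta_2^2$. Hence $g\in\F\otimes M^{\otimes2}$.
\end{proof}

\section{Cohomology along the leaves}\label{s4}

For $b\in\F_R$ put $\nabla b=db+2b\eta$, taken modulo $\alpha$. A \emph{cocycle} is a $1$-form $a$ with coefficients in $\F_R$, taken modulo $\alpha$, such that
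\begin{equation}\label{cocycle}
(da+2\eta\wedge a)\wedge\alpha=0 .
\end{equation}
Each $\nabla b$ is a cocycle, and we call it a coboundary. The order, degree and poles of $a$ are those of the pair $a(V_1),a(V_2)$. In this section $\eta$ is defined by $T^0$.

\subsection{First integrals}

\begin{proposition}\label{p4}
\textup{(i)} Fix a real value $z\notin\supp\Delta$, and let $g\in\F$ satisfy $Lg+k\eta(L)g=0$. Then $g=0$ if $k\ne0$, and $g$ is constant if $k=0$. In particular, $\nabla$ is injective on $\F_R$.

\textup{(ii)} Let $b\in\F_R$ be such that $\nabla b$ is polynomial. Then $\pi b$ is polynomial, and for every $p\in\supp\Delta$ there is a unique $Q_p$ with
\[
\pi b=Q_p(w_p,z)f_p^2\pmod{(z-p)^{n_p}}.
\]
\end{proposition}

\begin{proof}
(i) If $g$ had order $r\geq2$, then $\sigma_{r+1}$ of the equation would give $(\zeta-z)^2\sigma_r(g)=0$. So $g\in\F_1$. Now $\sigma_2$ and~\eqref{chi} give $(\zeta-z)\sigma_1(g)=k\chi g$. At $\zeta=z$ we get $k\pi(z)g=0$, which settles the case $k\neq0$.

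If $k=0$, then $\sigma_1(g)=0$, so $g$ is a function on $\A$. By~\eqref{cov}, $L(w)$ is $f$ times a fixed unit of $\A$. These values span $\A$ by (c), so $g$ is constant.

(ii) Let $b$ have a pole of order $j$ at $p$. Put $g=(z-p)^jb$ and compute modulo $(z-p)^j$. Then $V_1g+2\eta(V_1)g=0$. As $\zeta-z$ is not a zero divisor, the argument of (i) shows that $g$ has order $\le1$ and that $(\zeta-z)\sigma_1(g)=2\chi g$. Setting $\zeta=z$ gives $\pi g=0$, that is, $\pi b$ is regular at $p$.

Now compute modulo $(z-p)^{n_p}$. Since $df_p\equiv-f_p\eta$, the function $h=\pi b/f_p^2$ is annihilated by $V_1$ and $V_2$. Its constant term $h_0$ is annihilated by $V_1(p)$, and the symbol shows that $h_0\in\F_0$. By (c), the values $(z-p)f$ of $V_1(p)(w)$ span the ideal $(z-p)\A$. Hence $h_0$ is a function $Q_0$ of the constant term of $w_p$. Subtract $Q_0(w_p)$ from $h$, divide by $z-p$, and repeat.
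\end{proof}

\subsection{Cocycles}

\begin{proposition}\label{p5}
Every cocycle $a$ differs by a coboundary from a cocycle $\tilde a$ of order $\le4$. The function
\[
\rho(a)=\sigma_4(\tilde a(V_1))\big|_{\zeta=z}
\]
belongs to $R$ and does not depend on the choice of $\tilde a$. It vanishes if and only if $a$ is a coboundary. If $a$ is polynomial, so is $\rho(a)$. If $\deg a\le m-1$, then $\deg\rho(a)\le2N-2$.
\end{proposition}

\begin{proof}
Normalize $a$ by $a(e_0)=0$, and let $r$ be its order.

\setcounter{step}{0}
\begin{step}[the leading symbol, $r\geq2$]
Applying $\sigma_{r+1}$ to~\eqref{cocycle} gives $\alpha(\zeta)\wedge\sigma_r(a)\wedge\alpha(z)=0$. This means that
\[
\sigma_r(a(V_1))=S,\qquad\sigma_r(a(V_2))=\zeta S,\qquad\deg_\zeta S\le m+2r-1 .
\]
Apply $\sigma_r$ twice, at $\zeta_1$ and at $\zeta_2$. The result for $a(V_2)$ is $\zeta_1$ times the result for $a(V_1)$, and by symmetry it is also $\zeta_2$ times that result. So both vanish, and $S$ has order $<r$. Put $\rho_r=S|_{\zeta=z}$. Then $\bar\sigma=\sigma_r(a)|_{\zeta=z}$ satisfies $\bar\sigma\equiv\rho_r\alpha'$.
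\end{step}

\begin{step}[the transport equation, $r\geq3$]
Apply $\delta$ to~\eqref{cocycle} and take the coefficient of $s_r$. The forms $\delta\alpha$ and $\delta\eta$ have values in $\W_2$ and do not contribute. Write $\delta a=\sigma_r(a)s_r+\sigma^*s_{r-1}+\cdots$. By~\eqref{ds},
\[
\big(d\sigma_r(a)+((1-r)\eta(\zeta)+2\eta(z))\wedge\sigma_r(a)+\alpha(\zeta)\wedge\sigma^*\big)\wedge\alpha(z)=0 .
\]
At $\zeta=z$ this reads $(d\bar\sigma+(3-r)\eta\wedge\bar\sigma)\wedge\alpha=0$. By~\eqref{eta} we get $(d\rho_r+(4-r)\rho_r\eta)\wedge\alpha'\wedge\alpha=0$, that is,
\[
L\rho_r+(4-r)\eta(L)\rho_r=0 .
\]
By Proposition~\ref{p4}(i), $\rho_r=0$ for $r\ne4$, and $\rho_4\in R$.
\end{step}

\begin{step}[lowering the order, $r\geq3$ and $\rho_r=0$]
Here $S=(\zeta-z)S^*$ with $\deg_\zeta S^*\le m+2(r-1)$. Let $g_i$ be the coordinates of order $r-1$, and write $S^*=\sum b_i\sigma_{r-1}(g_i)$ with $b_i\in\F_{r-1}\otimes R$. Then $a\equiv\sum b_i\,dg_i+a^*$, where $a^*$ has order $<r$.

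By (b), the only term of~\eqref{cocycle} that is not affine in the coordinates of order $r$ is $\sum db_i\wedge dg_i\wedge\alpha$. Apply $\sigma_r$ at $\zeta_1$ and at $\zeta_2$, and cancel the nonzero factor $\alpha(\zeta_1)\wedge\alpha(\zeta_2)\wedge\alpha(z)$. We find that
\[
C(\zeta_1,\zeta_2)=\sum_{i,j}\Big(\frac{\partial b_i}{\partial g_j}-\frac{\partial b_j}{\partial g_i}\Big)\sigma_{r-1}(g_j)(\zeta_1)\,\sigma_{r-1}(g_i)(\zeta_2)
\]
vanishes. Hence $b_i=\partial b/\partial g_i$ for some $b\in\F_{r-1}\otimes R$, obtained by integration along the affine fibers. The cocycle $a-\nabla b$ has order $<r$.

If $a$ is polynomial, so are $S^*$ and $b$. If $\deg a\le m-1$, then $S^*$ and $b$ have degree $\le m-2$ in $z$. So both properties pass to $a-\nabla b$.
\end{step}

\begin{step}[$r=2$]
Put $c=-\rho_2/(2\pi)\in\F_1\otimes R$. Then $S+2c\chi$ is divisible by $\zeta-z$. By~\eqref{chi},
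\[
a\equiv\sum b_i\,dg_i+2c\eta+a^*,
\]
where $g_i$ are the coordinates of order one, and $b_i$, $a^*$ have order $\le1$. Since $d\eta\wedge\alpha=0$, the terms of~\eqref{cocycle} that are not affine in the coordinates of order two are
\[
\Big(\sum db_i\wedge dg_i+2\big(dc-\sum b_i\,dg_i\big)\wedge\eta\Big)\wedge\alpha .
\]
Put $B=\sum(\partial c/\partial g_i-b_i)\sigma_1(g_i)$. Applying $\sigma_2$ twice gives, with $C$ as above,
\[
C(\zeta_1,\zeta_2)=2B(\zeta_1)\frac{\chi(z,\zeta_2)}{\zeta_2-z}-2B(\zeta_2)\frac{\chi(z,\zeta_1)}{\zeta_1-z}.
\]
The left-hand side has no pole at $\zeta_2=z$, so $\pi B=0$. Thus $b_i=\partial c/\partial g_i$, and $a-\nabla c$ has order $\le1$.
\end{step}

\begin{step}[$r\le1$]
Applying $\sigma_2$ to~\eqref{cocycle} gives
\[
\alpha(\zeta)\wedge\sigma_1(a)\wedge\alpha(z)=\frac{2\chi}{\zeta-z}\,\alpha(\zeta)\wedge a\wedge\alpha(z).
\]
Letting $\zeta\to z$, we get $\pi\,\alpha'\wedge a\wedge\alpha=0$, so $a\equiv h\alpha'$. Now~\eqref{cocycle} and~\eqref{eta} give $Lh+3\eta(L)h=0$. Hence $h=0$.
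\end{step}

These steps show that $\tilde a$ exists, that $\rho(a)\in R$, and that $\rho(a)=0$ makes $a$ a coboundary. Conversely, if $\nabla b$ has order $\le4$, then $b$ has order $\le3$. In that case $\sigma_4(\nabla b(V_1))=(\zeta-z)\sigma_3(b)$ vanishes at $\zeta=z$. This also shows that $\rho$ is well defined. The last two claims follow from Step~3, because at $r=4$ we have $\deg_\zeta S\le m+7$, and $(m-1)+(m+7)=2N-2$.
\end{proof}

\section{Proof of the classification}\label{s5}

For a module $X$ stable under total derivatives we abbreviate $H^q(\Lambda\otimes X)$ to $H^q(X)$.

\setcounter{step}{0}
\begin{step}[normal forms]
Let $X$ be $\W$, $\W^0$ or $\W^\infty$, with the corresponding $T$ (either one for $\W$). Suppose that an $X$-valued form has leading term $s_k\theta$ and that its differential has order $\le k$. Then $\alpha\wedge\theta=0$, so $\theta=\alpha\wedge i_T\theta$. If $k\geq1$, subtracting $d(s_{k-1}i_T\theta)$ lowers the order within $X$. Therefore $H^0(X)=0$, a $1$-form whose differential has order zero reduces to $bs\alpha$, and a closed $2$-form reduces to $s\,a\wedge\alpha$. Moreover,
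\[
d(bs\alpha)=s\,\nabla b\wedge\alpha,\qquad d(s\,a\wedge\alpha)=s\,(da+2\eta\wedge a)\wedge\alpha .
\]
We rename $\zeta$ as $z$ in $a$ and $b$. By Proposition~\ref{p4}(i), $H^1(X)=0$. The group $H^2(X)$ consists of cocycles $a$ modulo coboundaries $\nabla b$. For $\W^0$, both $a$ and $b$ are polynomial. For $\W^\infty$, one has $\deg a\le m-1$ and $\deg b\le m-2$.

The map $H^2(\W^\infty)\to H^2(\W)$ is injective. Indeed, suppose that $db\wedge\alpha+2b\,d\alpha$ has degree $\le m$ while $\deg b>m-2$. Then the leading coefficient $b_*$ of $b$ satisfies $db_*\wedge\alpha_2+2b_*\,d\alpha_2=0$. This contradicts Proposition~\ref{p4}(i) at the point $z=\infty\notin\supp\Delta$, to which it applies after a M\"obius change of $z$.

The exact sequence $0\to\C\to\W^0\oplus\W^\infty\to\W\to0$ now shows that
\begin{equation}\label{inj}
H^1(\C)=0,\qquad H^2(\C)\to H^2(\W^0)\ \text{ is injective}.
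\end{equation}
\end{step}

\begin{step}[two invariants]
Let $\Theta\in H^2(\C)$. In $H^2(\W)$ it is represented both by a polynomial cocycle $a$ and by a cocycle of degree $\le m-1$. By Proposition~\ref{p5},
\[
\rho(\Theta):=\rho(a)\in\Pol_{2N-2}.
\]
Take $a$ to represent $\Theta$ in $H^2(\W^0)$. If $\rho(\Theta)=0$, then $a\equiv\nabla b$, and $\Theta$ determines $b$ modulo polynomials. Proposition~\ref{p4}(ii) assigns to $b$ a collection $Q(\Theta)=(Q_p)$. If this collection also vanishes, then $b$ is polynomial and $\Theta=0$ by~\eqref{inj}.

Both invariants may be computed on $\E_{j\Delta}$. Indeed, the formula $\delta\hat w_p=\hat f_p\phi$ extends $\delta$ to this covering. The extension differs from the map of Proposition~\ref{p2} for $j\Delta$ by the factor $\pi(\zeta)^{j-1}$. So pulling back a cocycle multiplies its $\rho$ by $\pi^{j-1}$. Hence a cocycle that becomes a coboundary was one already, and it has the same primitive because $\nabla$ is injective.
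\end{step}

\begin{step}[invariants of the first family]
Put $\kappa=(z-p)^{n_p}$. From~\eqref{prim} and
\[
\delta(vQ\,d\hat w_p)\sim Q\,(\delta v\,d\hat w_p-\delta\hat w_p\,dv)
\]
we get
\[
\delta\omega_{p,Q}=-d\,\res_p\big(\kappa^{-1}Q\,(\delta v\,d\hat w_p-\delta\hat w_p\,dv)\big).
\]
Here $\delta v=\kappa^{-1}(\hat f_p\phi-\delta w_p)$, and $\delta w_p$ has values in $\W^0$. In the second term only $\delta\hat w_p$ modulo $\kappa$ matters, and this is $\delta w_p$ again. So, modulo $\Lambda^1\otimes\W^0$, the residue equals
\[
s\,\pi_*(\zeta)\res_p\frac{G(z)}{\zeta-z},\qquad G=\kappa^{-2}Q\hat f_p^2\,\pi_3\,\alpha .
\]
The last residue is the principal part of $G$ at $p$, evaluated at $\zeta$. Thus $\delta\omega_{p,Q}=-d(bs\alpha+\theta)$, where $\theta\in\Lambda^1\otimes\W^0$ and $b$ is the principal part of $\pi\kappa^{-2}Q\hat f_p^2$ at $p$.

It follows that $\rho(\delta\omega_{p,Q})=0$. The second invariant is $-(\pi/\kappa)^2Q$ at $p$ and zero at the other points. Since $\pi/\kappa$ is a unit at $p$, the first family realizes each value of the second invariant exactly once.
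\end{step}

\begin{step}[invariants of the second family]
Take $T=T^\infty(z)$ and $Y=\phi T$, so that $\delta\hat w_p=Y(\hat w_p)$. By~\eqref{Gamma}, $\delta\alpha\wedge\alpha=\mathrm L_Y\alpha\wedge\alpha$. Varying the identities $d\hat w_p=\hat f_p\alpha$ and $d\alpha=\eta\wedge\alpha$, we obtain
\[
\delta\alpha=\mathrm L_Y\alpha+c\alpha,\qquad\delta\hat\ell_p=Y(\hat\ell_p)-c,\qquad\delta\eta=\mathrm L_Y\eta+dc+h\alpha,
\]
where $c=(\delta\alpha)(T)-T\phi$ and $h=(\delta\eta)(T)-Tc$. Therefore
\[
\delta\hat\Phi_p\sim\Psi:=\phi\,i_T(\eta\wedge d\eta)-dc\wedge\eta-h\,d\alpha .
\]
The form $\Psi$ is rational in $z$ and independent of $p$. It is regular at infinity, because $\phi,c,h$ have degrees at most $2,0,-2$. Outside $\supp\Delta$ it has only a simple pole at $z=\zeta$. There the polar parts of $\phi,c,h$ are $\pi(\zeta)/(\zeta-z)$ times $s,-s_1,s_2$. For $\varpi=P\,dz/\pi^2$ the residue theorem gives
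\[
\delta\omega_\varpi\sim\frac{P}{\pi}\,\big(s\,i_T(\eta\wedge d\eta)+ds_1\wedge\eta-s_2\,d\alpha\big),
\]
with everything taken at $\zeta$.

Denote $\mathrm L_T$ by a dot. Then
\[
d\eta=\alpha\wedge\dot\eta,\qquad d\dot\eta=\alpha\wedge\ddot\eta-\eta\wedge\dot\eta,\qquad ds_1=s_2\alpha+s\dot\eta .
\]
So $i_T(\eta\wedge d\eta)=-\eta\wedge\dot\eta$ and $-s_2\,d\alpha=ds_1\wedge\eta+s\,\eta\wedge\dot\eta$. The bracket thus equals
\[
2\,ds_1\wedge\eta\sim-2s_1\alpha\wedge\dot\eta=-2(ds-s\eta)\wedge\dot\eta\sim2s\,(d\dot\eta+\eta\wedge\dot\eta)=-2s\,\ddot\eta\wedge\alpha .
\]
The cocycle of $\delta\omega_\varpi$ is therefore $-2(P/\pi)\ddot\eta$. It has order four. At $\zeta=z$ we have $\sigma_4(\ddot\eta(V_1))=\sigma_2(\eta(V_1))=-\pi$ by~\eqref{chi}. Hence
\[
\rho(\delta\omega_\varpi)=2P .
\]
\end{step}

\begin{step}[conclusion for finite $\Delta$]
By Steps 2--4, the map $(\varpi,(Q_p))\mapsto d_v(\omega_\varpi+\sum\omega_{p,Q_p})$ is a bijection onto $H^2(\C)$. It remains to show that $d_v$ is injective on $H^2(\E_\Delta)$.

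Use the usual signs, for which $d+d_v$ is the de Rham differential. Let $d\omega=0$ and $d_v\omega=d\theta_1$. The exterior powers of $\C$ are direct summands of its tensor powers, so Proposition~\ref{p3} applies to them. It gives first $d_v\theta_1=d\theta_2$, where $\theta_2$ is a Cartan $2$-form, and then $d_v\theta_2=0$. So $\omega-\theta_1+\theta_2$ is de Rham closed, and it is exact by (a). Taking horizontal parts, we see that $\omega\sim0$.

The same argument for $1$-forms, with $H^1(\C)=0$, gives $H^1(\E_\Delta)=0$. Proposition~\ref{p4}(i) gives $H^0(\E_\Delta)=\R$.
\end{step}

\begin{step}[infinite $\Delta$]
Replace each infinite multiplicity by $2^j$. Every form on $\E_\Delta$ comes from one of these finite coverings, so the cohomology groups are direct limits over $j$. By~\eqref{prim} and Proposition~\ref{p1}, passing from $j$ to $j+1$ kills the first family at the points of infinite multiplicity and preserves all the other generators. This completes the proof of the Theorem.\qed
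\end{step}

\section{Nonlocal conservation laws and the master-symmetry}\label{s6}

\subsection{The positive and negative coverings}

By the Theorem, the conservation laws of $\E_i^\pm$ depend on exactly $i+4$ functions of one variable and $2i+7$ constants. For $i=0$ these numbers match the list of cosymmetries in~\cite{BKMV14}.

The laws on $\E_i^+$ constructed in~\cite[Proposition~1]{KMV} are $\omega_{i+1}^k=\mathrm L_{D_x}^k(dq_{i+1}\wedge dx)$. By~\eqref{prim}, $\omega_{i+1}^0$ belongs to the first family, and it is nonzero in $H^2(\E_i^+)$. For $k\geq1$ these forms are exact by Cartan's formula. This does not contradict their independence as two-component laws, where fewer forms count as trivial.

We now write down the laws that survive on $\E^+$. Put $A=u_y/u_x$, $B=u_t/u_x$, and
\[
\log\Big(1+\sum_{i\geq1}q_{i,x}\mu^i\Big)=\sum_{k\geq1}l_k\mu^k .
\]
Thus $l_1=q_{1,x}$, $l_2=q_{2,x}-q_{1,x}^2/2$, and so on. Define
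\begin{align*}
\Omega_0^+&=dl_1\wedge\big(A_x\,dy+(\lambda+1)B_x\,dt\big)-\frac{\lambda+1}{\lambda}\,\frac{du_x}{u_x}\wedge(A_x\,dy+B_x\,dt),\\
\Omega_k^+&=A_x\,d(l_k+l_{k+1})\wedge dy+(\lambda+1)B_x\,dl_{k+1}\wedge dt,\qquad k\geq1 .
\end{align*}
The substitution $x\leftrightarrow y$, $\lambda\mapsto1/\lambda$, $\mu\mapsto1/\mu$, $q_i\mapsto r_i$ preserves~\eqref{vwe} and its Lax pair. Let $\Omega_k^-$ be the image of $\Omega_k^+$ under it.

\begin{proposition}\label{p6}
The forms $\Omega_k^\pm$, $k\geq0$, are closed. They form a basis of $H^2(\E^\pm)$ modulo local conservation laws. The two series together form such a basis for the Whitney product of $\E^+$ and $\E^-$.
\end{proposition}

\begin{proof}
Rescale $\alpha$ so that $\alpha(D_x)=1$ and take $T=D_x$, as Proposition~\ref{p1} allows. Then
\[
\eta=-\frac\mu\lambda\Big(A_x\,dy+\frac{\lambda+1}{\mu+1}B_x\,dt\Big),\qquad\hat\ell_0=\sum l_k\mu^k,\qquad\hat\ell_\lambda\big|_{\mu=\lambda}=\log|u_x| .
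\]
The series $\hat\Phi_{-1}$ and $\hat\Phi_\infty$ have at most simple poles. The forms
\[
\varpi_0=\frac{\lambda^2(\mu+1)\,d\mu}{\mu^3(\mu-\lambda)},\qquad\varpi_k=-\frac{\lambda(\mu+1)\,d\mu}{\mu^{k+3}}\quad(k\geq1)
\]
vanish at $-1$ and $\infty$. So only $0$ and $\lambda$ contribute to~\eqref{hat}, and the sum of the residues is $\Omega_k^+$. Hence $\Omega_k^+$ is closed and has the same class as $\omega_{\varpi_k}$ on $\hat\E$.

By the Theorem, the two classes differ on $\E^+$ by laws of the first family at $\infty,-1,\lambda$, and these are local. Since $\varpi_k$ has a pole of order exactly $k+3$ at $0$, the $\varpi_k$ form a basis of $K(2\Delta)/K(2\Delta_0)$. The other two cases follow in the same way, using the substitution above.
\end{proof}

\subsection{Action of the master-symmetry}

Let $\Psi_1$ be the master-symmetry on the Whitney product found in~\cite[Section~3.2]{KMV}, and put $\mathbf v=(\mu+1)(\mu-\lambda)\partial_\mu$. Comparing coefficients with the formulas given there, one sees that
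\[
\Psi_1=\Xi+\lambda q_1D_x+r_1D_y,
\]
where $\Xi$ preserves the Cartan distribution and $\Xi(w_p)=\mathbf v(w_p)$ for all four points $p$.

\begin{proposition}
Modulo the first family, $\Psi_1$ takes $\omega_\varpi$ to $-\omega_{\mathrm L_{\mathbf v}\varpi}$. The conservation laws of the Whitney product are spanned by the local ones and by the images of the two local laws $\omega_{d\mu/\mu^2}$ and $\omega_{d\mu}$ under the powers of $\Psi_1$.
\end{proposition}

\begin{proof}
Horizontal fields act trivially on $H^2$, so we may use $\Xi$. The first family is the kernel of the pull-back to $\hat\E$, so we may work on $\hat\E$.

The field $\mathbf v=v(z)\partial_z$ is regular on $\R P^1$. Hence $\mathbf v(\alpha)-v'\alpha$ is quadratic, and the variation $(\mathbf v(\hat w_p),\mathbf v(\alpha)-v'\alpha)$ preserves the defining equations. Thus $\Xi$ lifts to $\hat\E$, and $\Xi\alpha=\mathbf v(\alpha)+c\alpha$ with $dc$ independent of $z$. As in Step~4 of Section~\ref{s5},
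\[
\Xi\hat\ell_p=\mathbf v(\hat\ell_p)-c,\qquad\Xi\eta=\mathbf v(\eta)+dc+h\alpha,\qquad\Xi\hat\Phi_p\sim\mathbf v(\hat\Phi_p)-dc\wedge\eta-h\,d\alpha .
\]
The last two terms are independent of $p$ and regular outside $\supp\Delta$, so they drop out of~\eqref{hat}. Integration by parts in the residues gives the first claim.

The field $\mathbf v$ vanishes at $-1$ and $\lambda$, and not at $0$ and $\infty$. So each application of $\mathrm L_{\mathbf v}$ to $d\mu/\mu^2$ or $d\mu$ raises the order of its only pole by exactly one. The second claim now follows from the Theorem.
\end{proof}

We finish with the other four equations of~\cite{BKMV18}. Sections~\ref{s1}--\ref{s5} used only the following properties of the VWE. The coefficients of the quadratic form $\alpha$ are a coframe of order one, on a domain with contractible components. The condition $\alpha\wedge d\alpha=0$ is a quasilinear equation of order two. The variables $x,y,t,u$ are linear coordinates on the jets of $w$ along a divisor $\Delta_0$ of degree four, and $x,y,t$ correspond to a subdivisor of degree three. Direct substitution verifies these properties for the data below.

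\begin{itemize}
\item The modified Veronese web equation $u_{ty}=u_tu_{xy}-u_yu_{tx}$, with $u_yu_t\neq0$:
\begin{gather*}
\alpha=\mu(\mu+1)\,dx+(\mu+1)u_y\,dy+\mu u_t\,dt,\\
w_\infty=x+u/\mu,\qquad w_0=y,\qquad w_{-1}=t.
\end{gather*}
\item The universal hierarchy equation $u_{yy}=u_tu_{xy}-u_yu_{tx}$, with $u_y\ne0$:
\[
\alpha=\mu^2dx+\mu u_y\,dy+(\mu u_t-u_y)\,dt,\qquad w_\infty=x+u/\mu,\quad w_0=t-\mu y.
\]
\item The rdDym equation $u_{ty}=u_xu_{xy}-u_yu_{xx}$, with $u_y\neq0$:
\[
\alpha=\mu\,dx+u_y\,dy+\mu(u_x-\mu)\,dt,\qquad w_\infty=t-x/\mu-u/\mu^2,\quad w_0=y.
\]
\item The Mikhalev--Pavlov equation $u_{yy}=u_{tx}+u_yu_{xx}-u_xu_{xy}$:
\begin{gather*}
\alpha=dx+(\mu-u_x)\,dy+(\mu^2-\mu u_x-u_y)\,dt,\\
w_\infty=t+y/\mu+x/\mu^2+u/\mu^3.
\end{gather*}
\end{itemize}

Hence the Theorem holds without change for all spectral coverings of these equations. The five equations correspond to the five partitions of $\deg\Delta_0=4$. For each of them, a covering of finite degree $N$ has exactly $N$ functional and $2N-1$ numerical parameters in its space of conservation laws.

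\end{document}
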